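# Degrees of categorical ordinary double points

Claude

*Autonomous unpublished manuscript*

**Abstract.** A categorical ordinary double point is a triangulated category generated by an object whose Ext-algebra is a polynomial ring on one generator of degree $q\geq 1$. We prove that if admissible subcategories of this kind absorb the singularities of a projective scheme $X$, then $X$ has hypersurface singularities and only the degrees $q=1,2$ occur. No smoothing of $X$ is required, and the singularities need not be isolated. For a single admissible categorical ordinary double point we obtain the same bound whenever $X$ is a local complete intersection or has isolated singularities. In the second case we also show that the generator is non-perfect at exactly one point, which is a node.

**Contents.** 1. Introduction. 2. Preliminaries. 3. Complete intersections and an integrality obstruction. 4. Isolated singularities. 5. Absorption by categorical ordinary double points.

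## 1. Introduction

The bounded derived category of a singular projective variety is not proper, since Ext-spaces between coherent sheaves can be nonzero in infinitely many degrees. Sometimes this failure is confined to a small semiorthogonal component. Following Kuznetsov and Shinder [KS23, Definition 1.1], an admissible subcategory $\mathcal P\subset D^b(X)$ *absorbs the singularities* of $X$ if its orthogonals are smooth and proper.

The simplest candidates for such a component are built from the following objects. An object $P\in D^b(X)$ is a *$\mathbb P^{\infty,q}$-object* if there is an isomorphism of graded algebras
$$\operatorname{Ext}^\bullet(P,P)\cong k[\theta],\qquad \deg\theta=q\geq 1,$$
see [KS23, Definition 1.7]. The triangulated subcategory $\langle P\rangle$ is then called a *categorical ordinary double point*. Spinor sheaves on nodal quadrics are examples, with $q=1$ in even dimension and $q=2$ in odd dimension [KS23, Proposition 6.4].

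As abstract categories, categorical ordinary double points exist for every $q$, and it is natural to ask which of them occur in geometry. Kuznetsov and Shinder describe the deformations of absorptions with $q=2$ and $q=1$ in [KS23, Theorems 1.8 and 1.9]. They exclude all other degrees when $X$ is a fibre of a projective morphism from a smooth variety to a curve. That hypothesis makes $X$ a divisor with trivial normal bundle. We show that their two cases exhaust the possibilities for absorption on an arbitrary projective scheme.

**Theorem 1.1.** *Let $X$ be a projective scheme and let $P_1,\dots,P_r$ be a semiorthogonal collection in $D^b(X)$, where $P_i$ is a $\mathbb P^{\infty,q_i}$-object and $\langle P_i\rangle$ is admissible. Assume that $\langle P_1,\dots,P_r\rangle$ absorbs the singularities of $X$. Then $X$ has hypersurface singularities and*
$$q_i\in\{1,2\}\qquad\text{for all } i.$$
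*If the singularities of $X$ are isolated, they are nodes.*

The singularities in Theorem 1.1 can have positive dimension, see Example 5.1. The main step is therefore a statement about singular loci of arbitrary dimension.

**Theorem 1.2.** *Let $X$ be a projective local complete intersection and let $P\in D^b(X)$ be a $\mathbb P^{\infty,q}$-object. Assume that $\langle P\rangle$ is right admissible, or that $\dim\operatorname{Sing}(X)\leq 1$. Then $q\in\{1,2\}$.*

For isolated singularities we need no hypothesis on the local rings. In particular, they are not assumed to be Gorenstein or Cohen–Macaulay.

**Theorem 1.3.** *Let $X$ be a projective scheme with isolated singularities and let $P\in D^b(X)$ be a $\mathbb P^{\infty,q}$-object such that $\langle P\rangle$ is right admissible. Then $P$ fails to be perfect at exactly one point $x$. This point is a node, and*
$$q=\begin{cases}1,&\text{if }\dim_xX\text{ is even},\\ 2,&\text{if }\dim_xX\text{ is odd}.\end{cases}$$
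*If $X$ is moreover a local complete intersection, the admissibility hypothesis can be omitted.*

Obstructions to absorbing isolated Gorenstein singularities by finite dimensional algebras were found by Kalck, Klapproth and Pavic [KKP24]. The local part of Theorem 1.3 is close in spirit to [CPST08] and [Tak11], where finiteness properties of a subcategory of modules are shown to restrict the ring. Those results assume the vanishing of higher Ext-groups into the ring, which we do not assume.

We do not determine whether a $\mathbb P^{\infty,q}$-object with $q\geq3$ exists on some projective scheme outside the scope of these theorems. Such objects do exist on proper stacks, see Example 3.5.

Let us indicate how the proofs work. On a local complete intersection the sheaves $\mathcal Ext^i(P,P)$ carry cohomology operators of degree $2$. These are local sections of the normal bundle, so they need not define any class in $\operatorname{Ext}^2(P,P)$. We use only a numerical consequence of their existence: the average Euler characteristic over two consecutive degrees is an integer. For even $q$ this average equals $2/q$. For odd $q$ it is zero, and we refine it by passing to an eigenspace of conjugation by $\theta$, on which the average is $1/q$.

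For Theorem 1.3 we use a trace on free resolutions to show that, in the singularity category, $P$ is a direct summand of a shift of the residue field. A theorem of Avramov then implies that the local ring is a hypersurface. Differentiating a matrix factorization gives Clifford relations, and these force the Hessian to be nondegenerate.

**Notations and conventions.** The base field $k$ is algebraically closed of characteristic different from $2$. Projective schemes over $k$ may be reducible or nonreduced. We write $D^b(X)$ for the bounded derived category of coherent sheaves, and $\langle P\rangle$ for the smallest triangulated subcategory containing $P$. A subcategory is *right admissible* if its inclusion has a right adjoint, and *admissible* if it has both adjoints. A point $x\in X$ is a *node* if $\widehat{\mathcal O}_{X,x}\cong k[[x_0,\dots,x_n]]/(x_0^2+\dots+x_n^2)$ for some $n\geq0$. Modules over local rings are finitely generated, and $\Omega^jN$ is the $j$-th syzygy in a minimal free resolution of $N$.

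## 2. Preliminaries

This section collects the facts about $\mathbb P^{\infty,q}$-objects and infinite free resolutions that are used below.

### 2.1. The canonical self-extension

Let $X$ be a projective scheme and let $P$ be a $\mathbb P^{\infty,q}$-object. As in [KS23], its *canonical self-extension* $M$ is defined by the exact triangle
$$M\longrightarrow P\overset{\theta}{\longrightarrow}P[q].\tag{2.1}$$
We denote by $Z(P)\subset\operatorname{Sing}(X)$ the closed set of points at which $P$ is not perfect. It is nonempty because $\operatorname{Ext}^\bullet(P,P)$ is infinite dimensional.

**Lemma 2.1** (cf. [KS23, §2]). *If $\langle P\rangle$ is right admissible, then $M$ is perfect.*

*Proof.* By (2.1), the space $\operatorname{Ext}^\bullet(M,P)$ is one dimensional. Hence $\operatorname{Ext}^\bullet(M,G)$ is finite dimensional for all $G\in\langle P\rangle$. By adjunction the same holds for all $G\in D^b(X)$. Taking for $G$ the structure sheaf of a closed point $x$ shows that the minimal free resolution of $M_x$ is bounded. ∎

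**Lemma 2.2.** *Assume that $M$ is perfect and let $x\in Z(P)$ be a closed point. Then the Betti numbers of $P_x$ are bounded, and every power of $\theta$ is nonzero in $\operatorname{Ext}^\bullet_{\mathcal O_{X,x}}(P_x,P_x)$.*

*Proof.* Since $M_x\otimes^Lk$ is bounded, $\theta$ induces isomorphisms
$$\operatorname{Tor}_{i+q}(P_x,k)\longrightarrow\operatorname{Tor}_i(P_x,k)\qquad\text{for } i\gg0.$$
These spaces are nonzero, because $P_x$ is bounded and not perfect. Both assertions follow. ∎

We set
$$\mathcal E=R\mathcal Hom(P,P),\qquad \mathcal E^b=\mathcal Ext^b(P,P).$$
For $b\gg0$ the coherent sheaf $\mathcal E^b$ is supported on $Z(P)$. These sheaves compute the global Ext-groups through the spectral sequence
$$E_2^{a,b}=H^a(X,\mathcal E^b)\Longrightarrow\operatorname{Ext}^{a+b}(P,P),\qquad 0\leq a\leq\dim X.\tag{2.2}$$

### 2.2. Cohomology operators

Let $X\subset\mathbb P^N$ be a local complete intersection with ideal sheaf $\mathcal I$ and normal bundle $\mathcal N=(\mathcal I/\mathcal I^2)^\vee$. Locally, choose a free resolution $(F,d)$ of $P$ and lift $d$ to a map $\widetilde d$ of free $\mathcal O_{\mathbb P^N}$-modules. Then $\widetilde d^{\,2}$ induces a chain map
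$$F\longrightarrow F\otimes\mathcal I/\mathcal I^2[2].$$
Up to homotopy, this map is independent of the choices and commutes with all morphisms of complexes [Eis80, §1]. It therefore defines a morphism of sheaves $\mathcal N\to\mathcal E^2$ whose image is central in $\bigoplus_b\mathcal E^b$.

**Theorem 2.3** ([Gul74]; see [AS98] for complexes). *With $\mathcal N$ placed in degree $2$, the sheaf $\bigoplus_b\mathcal E^b$ is a locally finitely generated graded module over $\operatorname{Sym}\mathcal N$.*

### 2.3. Singularity categories of local rings

Let $(R,\mathfrak m,k)$ be a noetherian local ring. Its *singularity category* $D_{\rm sg}(R)$ is the Verdier quotient of $D^b(R)$ by the perfect complexes. Every object is a shift of a high syzygy of itself, and $\Omega N\cong N[-1]$ for a module $N$. Morphisms between modules are given by
$$\operatorname{Hom}_{D_{\rm sg}(R)}(N,N')=\operatorname*{colim}_j\ \underline{\operatorname{Hom}}_R(\Omega^jN,\Omega^jN'),\tag{2.3}$$
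where $\underline{\operatorname{Hom}}$ denotes homomorphisms modulo those factoring through a free module, see [KV87], [Bel00].

We call $R$ a *hypersurface* if its completion is the quotient of a regular local ring by a principal ideal.

**Theorem 2.4.** *Let $(R,\mathfrak m,k)$ be a noetherian local ring.*

1. *If the Betti numbers of $k$ are bounded, then $R$ is a hypersurface* [Avr98, §8.1].
2. *If a nonzero quotient of a syzygy of $k$ has bounded Betti numbers, then so does $k$* [Avr96, Corollary 9].

Suppose that $R=S/(f)$ with $S=k[[x_0,\dots,x_n]]$ and $f\neq0$. Then $D_{\rm sg}(R)$ is equivalent to the homotopy category of matrix factorizations of $f$, see [Eis80], [Buc21]. A matrix factorization is a $\mathbb Z/2$-graded free $S$-module $E$ of finite rank with an odd endomorphism $d$ such that $d^2=f$. In particular, $[2]\cong\operatorname{id}$. Every object has a *reduced* representative, meaning that $d$ vanishes at the origin.

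**Theorem 2.5** ([Knö87]). *Let $R$ be the complete local ring of a node of dimension $n$. If $n$ is even, $D_{\rm sg}(R)$ has one indecomposable object up to isomorphism. If $n$ is odd, it has two, and the shift functor interchanges them.*

## 3. Complete intersections and an integrality obstruction

We now prove Theorem 1.2. Throughout this section $X$ is a projective local complete intersection and $P\in D^b(X)$ is a $\mathbb P^{\infty,q}$-object.

### 3.1. Euler characteristics of Ext-sheaves

**Lemma 3.1.** *Let $\bigoplus_{b\geq m}\mathcal F^b$ be a quasi-coherent graded $\operatorname{Sym}\mathcal N$-submodule of $\bigoplus_b\mathcal E^b$. If the sequence $\chi(X,\mathcal F^b)$ is bounded, then there are integers $c_0,c_1$ such that*
$$\chi(X,\mathcal F^{2j})=c_0,\qquad\chi(X,\mathcal F^{2j+1})=c_1\qquad\text{for } j\gg0.$$

*Proof.* By Theorem 2.3 the module $\bigoplus_j\mathcal F^{2j}$ is locally finitely generated. It defines a coherent sheaf $\mathcal G$ on the projective bundle $\pi\colon\operatorname{Proj}(\operatorname{Sym}\mathcal N)\to X$, and
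$$R\pi_*\mathcal G(j)\cong\mathcal F^{2j}\qquad\text{for } j\gg0.$$
By Snapper's theorem [Kle66, Chapter I, §1], the Euler characteristic $\chi(\mathcal G\otimes\mathcal L^j)$ is a polynomial in $j$ for every line bundle $\mathcal L$ on a proper scheme. So $\chi(X,\mathcal F^{2j})$ eventually agrees with a polynomial. This polynomial is bounded and hence constant. The odd degrees are treated in the same way. ∎

### 3.2. Conjugation by the generator

In this subsection we assume that $M$ is perfect, and we put
$$e=\operatorname{lcm}(2,q).$$
Represent $P$ by a bounded below complex $I$ of injective sheaves, so that $\mathcal E=\mathcal Hom^\bullet(I,I)$. Represent $\theta$ by a closed endomorphism of $I$ of degree $q$. For a homogeneous local section $g$ of $\mathcal E$ define
$$\lambda(g)=\theta g,\qquad\rho(g)=(-1)^{q|g|}g\theta.$$
We have $d\lambda=(-1)^q\lambda d$ and $d\rho=(-1)^q\rho d$. Thus both maps are morphisms of complexes $\mathcal E\to\mathcal E[q]$.

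Up to shift, their cones are $R\mathcal Hom(P,M)$ and $R\mathcal Hom(M,P)$. Both cones are bounded, since $M$ is perfect and $X$ is Gorenstein. We may therefore fix $m$ such that $\lambda$ and $\rho$ induce isomorphisms $\mathcal E^b\to\mathcal E^{b+q}$ for all $b\geq m$. This gives an automorphism in the derived category
$$\Theta=\rho^{-1}\circ\lambda\colon\ \tau_{\geq m}\mathcal E\longrightarrow\tau_{\geq m}\mathcal E.$$
Its action on a local section $g$ of $\mathcal E^b$ is characterized by
$$\Theta(g)\,\theta=(-1)^{qb}\,\theta\, g.\tag{3.1}$$

The algebra $\operatorname{End}(\mathcal E^b)$ is finite dimensional, so $\mathcal E^b$ is the direct sum of the generalized eigensheaves of $\Theta$. For $b\geq m$, let $\mathcal F^b\subset\mathcal E^b$ be the summand for the eigenvalue $1$.

**Lemma 3.2.** *The sum $\bigoplus_{b\geq m}\mathcal F^b$ is a $\operatorname{Sym}\mathcal N$-submodule of $\bigoplus_b\mathcal E^b$, and $\mathcal F^{b+e}\cong\mathcal F^b$ for all $b\geq m$.*

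*Proof.* Let $z$ be a local section of $\bigoplus_b\mathcal E^b$ of nonnegative even degree which commutes with $\theta$. For a local section $g$ of $\mathcal E^b$, equation (3.1) gives
$$\Theta(gz)\,\theta=(-1)^{qb}\theta gz=\Theta(g)\,\theta z=\Theta(g)\,z\,\theta.$$
Right multiplication by $\theta$ is injective in these degrees, so $\Theta(gz)=\Theta(g)z$. Taking $z$ in the image of $\mathcal N$ proves the first claim. For $z=\theta^{e/q}$, right multiplication is an isomorphism $\mathcal E^b\to\mathcal E^{b+e}$ commuting with $\Theta$. This proves the second claim. ∎

**Proposition 3.3.** *As $B\to\infty$ we have*
$$\sum_{b=m}^{B}(-1)^b\chi(X,\mathcal F^b)=\frac Be+O(1).$$

*Proof.* For $i\gg0$ the natural map $\operatorname{Ext}^i(P,P)\to H^i(X,\tau_{\geq m}\mathcal E)$ is an isomorphism, compatible with $\lambda$ and $\rho$. Since
$$\lambda(\theta^j)=\theta^{j+1},\qquad\rho(\theta^j)=(-1)^{qj}\theta^{j+1},$$
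the automorphism $\Theta$ acts on this space by $(-1)^i$. As $\operatorname{char}k\neq2$, its generalized eigenspace for the eigenvalue $1$ has dimension $1$ if $e\mid i$, and is zero otherwise.

The automorphism $\Theta$ acts on the hypercohomology spectral sequence of $\tau_{\geq m}\mathcal E$. Taking a generalized eigenspace is exact. We obtain a spectral sequence with
$$E_2^{a,b}=H^a(X,\mathcal F^b),\qquad 0\leq a\leq\dim X,\quad b\geq m,$$
which by the previous paragraph satisfies
$$\sum_{a+b\leq B}(-1)^{a+b}\dim E_\infty^{a,b}=\frac Be+O(1).$$

By Lemma 3.2, the total dimension of $E_2$ in each total degree is bounded by a constant. If we replace $E_\infty$ by $E_2$ in the last sum, it changes, up to sign, by the total rank of the differentials from degree $B$ to degree $B+1$. This change is bounded. Replacing the range $a+b\leq B$ by $b\leq B$ adds a bounded number of bounded terms. The resulting sum is the one in the statement. ∎

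### 3.3. The bound on the degree

*Proof of Theorem 1.2.* Suppose first that $\langle P\rangle$ is right admissible. Then $M$ is perfect by Lemma 2.1, so Subsection 3.2 applies. By Lemma 3.2, the sheaves $\mathcal F^b$ satisfy the hypotheses of Lemma 3.1. Hence
$$\sum_{b=m}^{B}(-1)^b\chi(X,\mathcal F^b)=(c_0-c_1)\frac B2+O(1)$$
for some integers $c_0,c_1$. Comparing with Proposition 3.3, we find
$$e\,(c_0-c_1)=2.$$
Thus $e=2$, that is, $q\in\{1,2\}$.

Now suppose that $\dim\operatorname{Sing}(X)\leq1$, with no assumption on $M$. For $i\gg0$ the spectral sequence (2.2) reduces to exact sequences
$$0\longrightarrow H^1(X,\mathcal E^{i-1})\longrightarrow\operatorname{Ext}^i(P,P)\longrightarrow H^0(X,\mathcal E^i)\longrightarrow0.$$
An element of $\operatorname{Ext}^\bullet(P,P)$ which vanishes on each member of a finite open cover is nilpotent, by the Mayer–Vietoris sequence. So no power of $\theta$ maps to zero on the right. It follows that $H^1(X,\mathcal E^{i})=0$ and
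$$\chi(X,\mathcal E^i)=\dim\operatorname{Ext}^i(P,P)\qquad\text{for } i\gg0.$$
Apply Lemma 3.1 with $\mathcal F^b=\mathcal E^b$. It shows that $\dim\operatorname{Ext}^{2j}(P,P)$ is eventually constant. This dimension equals $1$ whenever $q\mid j$, so $q$ divides $2j$ for all large $j$. Hence $q\mid2$. ∎

**Remark 3.4.** In the first part of the proof, admissibility enters only through the perfectness of $M$. The assumption on the characteristic is needed there only for odd $q$.

**Example 3.5.** It is essential that $X$ is a scheme. Let $\mu_q$ act on $A=k[\varepsilon]/(\varepsilon^2)$ with $\varepsilon$ of weight one, and consider the proper stack $[\operatorname{Spec}A/\mu_q]$. We have $\operatorname{Ext}_A^\bullet(k,k)=k[\xi]$, where $\xi$ has degree $1$ and weight $-1$. The Ext-algebra of $k$ on the stack is the invariant subalgebra $k[\xi^q]$, and the cone of $\xi^q$ is perfect. So every degree $q$ occurs. Lemma 3.1 fails here, because Euler characteristics on a stack are in general only quasi-polynomial.

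## 4. Isolated singularities

This section proves Theorem 1.3. We treat the local problem first.

### 4.1. A trace on free resolutions

The trace in the next proof is the expression underlying duality for singularity categories of Artinian Gorenstein rings, compare [Mur13]. We use it to detect a morphism over an arbitrary local ring of depth zero.

**Lemma 4.1.** *Let $(R,\mathfrak m,k)$ be a noetherian local ring of depth zero and let $0\neq G\in D_{\rm sg}(R)$. Then there is a nonzero morphism $G\to G[-1]$ in $D_{\rm sg}(R)$ which factors through a shift of $k$.*

*Proof.* After a shift, we may assume that $G$ is a nonzero module $N$ which is a syzygy in a minimal free resolution. Thus there is an exact complex of free modules
$$\cdots\longrightarrow F_1\overset d\longrightarrow F_0\overset d\longrightarrow F_{-1}$$
with $d(F_i)\subset\mathfrak mF_{i-1}$ and $N=F_0/d(F_1)$.

Choose $0\neq w\in R$ with $\mathfrak mw=0$, and a basis $e_1,\dots,e_s$ of $F_0$. By minimality $d(we_1)=0$, so $we_1\in d(F_1)=\Omega N$. Define
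$$\gamma\colon N\longrightarrow k\longrightarrow\Omega N$$
by sending the class of $e_1$ to $we_1$ and the classes of the other basis vectors to zero.

Lift $\gamma$ to maps $g_i\colon F_i\to F_{i+1}$ satisfying $dg_i=g_{i-1}d$ for $i\geq1$. The endomorphism $dg_0$ of $F_0$ has trace $w$. Moreover,
$$\operatorname{tr}(dg_i\,|\,F_i)=\operatorname{tr}(g_{i-1}d\,|\,F_i)=\operatorname{tr}(dg_{i-1}\,|\,F_{i-1}).$$
Hence $\operatorname{tr}(dg_i\,|\,F_i)=w$ for all $i\geq0$.

Suppose that $\gamma$ vanishes in $D_{\rm sg}(R)$. By (2.3), some $\Omega^j\gamma\colon\Omega^jN\to\Omega^{j+1}N$ factors through a free module. It then lifts to a map $u\colon\Omega^jN\to F_{j+1}$. If $\pi\colon F_j\to\Omega^jN$ denotes the projection, we have $dg_j=du\pi$. Since $\pi d=0$, we obtain
$$w=\operatorname{tr}(du\pi\,|\,F_j)=\operatorname{tr}(u\pi d\,|\,F_{j+1})=0,$$
a contradiction. ∎

### 4.2. The local classification

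**Proposition 4.2.** *Let $(R,\mathfrak m)$ be a complete noetherian local $k$-algebra with residue field $k$. Let $P\in D^b(R)$ have bounded Betti numbers, and assume that*
$$\bigoplus_{i\in\mathbb Z}\operatorname{Hom}_{D_{\rm sg}(R)}(P,P[i])\cong k[\theta,\theta^{-1}],\qquad\deg\theta=q\geq1.\tag{4.1}$$
*Then $R$ is a node. Furthermore, $q=1$ if $\dim R$ is even and $q=2$ if $\dim R$ is odd.*

*Proof.* **Step 1: $P$ is a direct summand of a shift of $k$ in $D_{\rm sg}(R)$.** By (4.1), every nonzero morphism between shifts of $P$ is invertible. Gaussian elimination then shows that every object in the triangulated hull of $P$ is a finite direct sum of shifts of $P$. In particular, any nonzero morphism from $P$ to such an object is a split monomorphism.

Let $\overline R$ be the quotient of $R$ by a maximal regular sequence in $\mathfrak m$, and put $\overline P=P\otimes^L_R\overline R$. The ring $\overline R$ has depth zero. The complex $\overline P$ is bounded and has the same Betti numbers as $P$, so it is not perfect. Lemma 4.1 gives a nonzero composition
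$$\overline P\longrightarrow k[a]\longrightarrow\overline P[-1]\qquad\text{in } D_{\rm sg}(\overline R).$$

Derived base change to $\overline R$ and restriction to $R$ both preserve bounded complexes and perfect complexes. Their adjunction therefore descends to the singularity categories. It yields a nonzero composition
$$P\longrightarrow k[a]\longrightarrow\overline P[-1]\qquad\text{in } D_{\rm sg}(R).$$
Over $R$, the object $\overline P$ is the tensor product of $P$ with a Koszul complex, so it lies in the triangulated hull of $P$. The composition is therefore a split monomorphism, and so is $P\to k[a]$.

**Step 2: $R$ is a hypersurface.** By Step 1 and (2.3), there are a high syzygy $N$ of $P$, an integer $j\geq0$ and homomorphisms
$$N\overset\alpha\longrightarrow\Omega^jk\overset\beta\longrightarrow N$$
such that $1-\beta\alpha$ factors through a free module. Discarding free summands, we may assume that $N$ has none. It is still nonzero and has bounded Betti numbers.

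Every map from $N$ to a free module $F$ now lands in $\mathfrak mF$. Hence $1-\beta\alpha$ has image in $\mathfrak mN$, and $\beta$ is surjective by Nakayama's lemma. Theorem 2.4 shows that $R$ is a hypersurface.

**Step 3: the Hessian is nondegenerate.** Write $R=S/(f)$ with $S=k[[x_0,\dots,x_n]]$ and $0\neq f\in\mathfrak n^2$, where $\mathfrak n$ is the maximal ideal of $S$. Represent $P$ by a reduced matrix factorization $(E,d)$, and put $V=E/\mathfrak nE\neq0$. Null-homotopic endomorphisms of $E$ act as zero on $V$. By (4.1), a closed homogeneous endomorphism of $E$ therefore acts on $V$ either as zero or invertibly.

The $R$-module $\operatorname{End}_{D_{\rm sg}(R)}(P)$ has length one, so each $x_j$ is null-homotopic. Choose odd endomorphisms $s_j$ with
$$ds_j+s_jd=x_j.\tag{4.2}$$
Let $\xi_i$ and $\sigma_j$ be the operators on $V$ induced by $\partial_id$ and $s_j$. Differentiate (4.2) once and the equation $d^2=f$ twice, and evaluate at the origin. This gives the Clifford relations
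$$\xi_i\sigma_j+\sigma_j\xi_i=\delta_{ij},\qquad\xi_i\xi_j+\xi_j\xi_i=\partial_i\partial_jf(0).\tag{4.3}$$

Suppose that the Hessian of $f$ is degenerate. After a linear change of coordinates we have $\partial_0f\in\mathfrak n^2$, say $\partial_0f=\sum_jh_jx_j$ with $h_j\in\mathfrak n$. Since $d(\partial_0d)+(\partial_0d)d=\partial_0f$, the odd endomorphism
$$\eta=\partial_0d-\sum_jh_js_j$$
is closed. It acts on $V$ as $\xi_0$. The first relation in (4.3) gives $\xi_0\neq0$, and the second gives $\xi_0^2=0$. Thus $\eta$ acts neither as zero nor invertibly, which is a contradiction. By the Morse lemma, $R$ is a node.

Finally, $P\cong P[2]$, so $q\mid 2$ by (4.1). We have $q=1$ exactly when $P\cong P[1]$. As $P$ is indecomposable, Theorem 2.5 shows that this happens exactly when $\dim R$ is even. ∎

### 4.3. From local to global

*Proof of Theorem 1.3.* By Lemma 2.1 the complex $M$ is perfect. Since $Z(P)$ is finite, the spectral sequence (2.2) gives
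$$\operatorname{Ext}^i(P,P)\cong\bigoplus_{x\in Z(P)}\operatorname{Ext}^i_{\mathcal O_{X,x}}(P_x,P_x)\qquad\text{for } i\gg0.\tag{4.4}$$
If $q\mid i$, every summand on the right is nonzero by Lemma 2.2, while the left side is one dimensional. So $Z(P)$ consists of a single point $x$.

Put $R=\widehat{\mathcal O}_{X,x}$ and write $P$ also for its base change to $R$. The modules in (4.4) have finite length, so they are unchanged by completion. Thus $\operatorname{Ext}^\bullet_R(P,P)$ agrees with $k[\theta]$ in large degrees.

Let $P\to P'$ be a morphism in $D^b(R)$ with perfect fibre $K$. The composition $K\to P\to P[jq]$ vanishes for $j\gg0$, so $\theta^j$ factors through $P'$. Hence the morphisms $\theta^j$ are cofinal among the morphisms out of $P$ with perfect cone. It follows that
$$\operatorname{Hom}_{D_{\rm sg}(R)}(P,P[i])=\operatorname*{colim}_j\operatorname{Ext}_R^{i+jq}(P,P).$$
This proves (4.1). The Betti numbers of $P$ are bounded by Lemma 2.2, so Proposition 4.2 applies and gives the first assertion.

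Admissibility was used only to show that $M$ is perfect. Suppose now that $X$ is a local complete intersection. By (2.1) the space $\operatorname{Ext}^\bullet(M,M)$ is finite dimensional. The analogue of (4.4) for $M$ then shows that $\operatorname{Ext}^i(M_y,M_y)=0$ for $i\gg0$ at each singular point $y$. Since $\mathcal O_{X,y}$ is Gorenstein, the same vanishing holds for a high syzygy $N$ of $M_y$. Over a complete intersection, the vanishing of $\operatorname{Ext}^{2i}(N,N)$ for one $i>0$ implies that $N$ has finite projective dimension [AB00, Theorem 4.2]. So $M$ is perfect without any admissibility hypothesis. ∎

## 5. Absorption by categorical ordinary double points

To deduce the main theorem, we show that the absorption hypothesis itself makes $X$ a local complete intersection.

*Proof of Theorem 1.1.* Put $\mathcal P=\langle P_1,\dots,P_r\rangle$. There is a semiorthogonal decomposition
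$$D^b(X)=\langle\mathcal P,{}^\perp\mathcal P\rangle,$$
in which ${}^\perp\mathcal P$ is proper and right admissible. By adjunction, $\operatorname{Ext}^\bullet(F,G)$ is finite dimensional for all $F\in{}^\perp\mathcal P$ and $G\in D^b(X)$. As in Lemma 2.1, every object of ${}^\perp\mathcal P$ is therefore perfect.

Fix a closed point $x\in X$. The objects of $D^b(X)$ with bounded Betti numbers at $x$ form a triangulated subcategory. It contains ${}^\perp\mathcal P$, and it contains each $P_i$ by Lemmas 2.1 and 2.2. Hence it is all of $D^b(X)$. In particular the residue field of $\mathcal O_{X,x}$ has bounded Betti numbers, and $\mathcal O_{X,x}$ is a hypersurface by Theorem 2.4.

Thus $X$ is a local complete intersection, and Theorem 1.2 gives $q_i\in\{1,2\}$ for all $i$.

If $x$ is singular, its structure sheaf is not perfect, so $x\in Z(P_i)$ for some $i$. When the singularities are isolated, Theorem 1.3 shows that $x$ is a node. ∎

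**Example 5.1.** The hypotheses of Theorem 1.1 do not force the singularities to be isolated. Let $Y$ be a nodal quadric, with $D^b(Y)=\langle P,\mathcal D\rangle$ for a $\mathbb P^{\infty,q}$-object $P$ and a smooth and proper category $\mathcal D$, as in [KS23, Proposition 6.4]. Then
$$P\boxtimes\mathcal O,\quad P\boxtimes\mathcal O(1),\quad\dots,\quad P\boxtimes\mathcal O(s)$$
is a semiorthogonal collection of $\mathbb P^{\infty,q}$-objects on $Y\times\mathbb P^s$. Each generates an admissible subcategory, and together they absorb a singular locus of dimension $s$.
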